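\documentclass[10pt,reqno]{amsart}
\usepackage[top=1.3in,bottom=1.3in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\vp}{\varphi}
\newcommand{\px}{\partial_x}
\newcommand{\diff}{\,\mathrm{d}}

\title[The Approximate SQG Front Equation]{An Elementary Proof of Local Well-posedness for the Approximate SQG Front Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hunter, Shu, and Zhang that the cubic approximation of the surface quasi-geostrophic (SQG) front equation is locally well-posed in $\dot H^s(\T)$ for $s>7/2$. The proof uses no para-differential calculus, and it applies to every $s>5/2$.
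\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that the initial value problem
\begin{equation}\label{ivp}
\begin{split}
&\vp_t+\frac12\px\Big\{\vp^2L\vp_{xx}-\vp L(\vp^2)_{xx}+\frac13L(\vp^3)_{xx}\Big\}=2L\vp_x,\qquad L=\log|\px|,\\
&\vp(x,0)=\vp_0(x),
\end{split}
\end{equation}
is locally well-posed. The unknown $\vp(\cdot,t)$ is a real function of zero mean on $\T=\R/2\pi\Z$, and its graph models an SQG front of small slope. The equation was derived by Hunter and Shu \cite{HS}, and its well-posedness was proved by Hunter, Shu, and Zhang \cite{HSZ}.

We first fix notation. Let $\Z_*=\Z\setminus\{0\}$, and let $(f,g)=\frac1{2\pi}\int_\T f\bar g\diff x$ be the inner product of $L^2$. The space $\dot H^r$ consists of the real, zero-mean functions with finite norm
\[
\|f\|_r=\Big(\sum_{\xi\in\Z_*}|\xi|^{2r}|\hat f(\xi)|^2\Big)^{1/2},\qquad \hat f(\xi)=(f,e^{i\xi x}).
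\]
The operators $L$ and $|D|^r$ have symbols $\log|\xi|$ and $|\xi|^r$ on $\Z_*$ and annihilate constants. The hypothesis in \cite{HSZ} involves the Weyl para-product $T_u$, which is recalled in Section~\ref{sec-fourier}. We use it only to compare hypotheses.

We prove the following theorem.

\begin{theorem}\label{main}
Let $s>5/2$, $R_0>0$, and $0<C_0<2$. Let $\D$ be the set of $\vp_0\in\dot H^s$ such that
\[
\|\vp_0\|_s\le R_0,\qquad \|\vp_{0x}\|_{L^\infty}^2\le C_0 .
\]
The second condition holds, in particular, whenever $\|T_{\vp_{0x}}^2\|_{L^2\to L^2}\le C_0$. There is a time $T>0$, depending only on $s$, $R_0$, $C_0$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item For each $\vp_0\in\D$, problem \eqref{ivp} has exactly one solution $\vp\in C([0,T];\dot H^s)$.
\item If $\vp$ is one of these solutions, $\psi\in C([0,T];\dot H^s)$ is any solution, and $0\le r<s-1$, then
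\begin{equation}\label{lip}
\|\vp(t)-\psi(t)\|_r\le M\|\vp(0)-\psi(0)\|_r\qquad\text{for }0\le t\le T,
\end{equation}
where $M$ depends only on $r$, $s$, $C_0$, and the norms of $\vp$, $\psi$ in $C([0,T];\dot H^s)$.
\item The map $\vp_0\mapsto\vp$ is continuous from $\D\subset\dot H^s$ to $C([0,T];\dot H^s)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{HSZ}, in which $s>7/2$ and the bound on $T_{\vp_{0x}}^2$ is assumed.

The obstacle is a logarithmic loss of derivatives in the usual $\dot H^s$-estimate. It is removed in \cite{HSZ} by inserting the operator $(2-T_{\vp_x}^2)^{2s+1}$ into the energy. We keep their idea of a weight, and their exponent, but our weight is a function:
\begin{equation}\label{energy}
\int_\T(2-\vp_x^2)^{2s+1}\,\big(|D|^s\vp\big)^2\diff x .
\end{equation}
Three things make the proof short. First, the symbol of the cubic term is a third difference of $\frac12\xi^2\log|\xi|$, and its integral form \eqref{nint} exhibits all the cancellations in the flux at once. Second, singling out the largest of the three input frequencies turns the equation into $\vp_t=A(\vp)\vp$ exactly, with no remainder. One Taylor expansion then compares $A(\vp)$ with an operator whose coefficients act by ordinary multiplication. Third, the linear equation $v_t=A(f)v$ has a weighted estimate in every $\dot H^r$, $r\ge0$, although $f$ is only in $\dot H^s$. This one estimate gives all of (i)--(iii) by Kato's method for quasilinear equations \cite{Kato}. Thus we need no para-product estimates, functional calculus, compactness, or Bona--Smith argument.

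The paper is arranged as follows. Section~\ref{sec-sqg} describes the origin of the equation and related work, and Section~\ref{sec-fourier} contains some inequalities for Fourier series. We construct and expand the operator $A$ in Section~\ref{sec-dec}, prove the weighted estimate in Section~\ref{sec-energy}, and deduce Theorem~\ref{main} in Section~\ref{sec-wp}.

\section{SQG fronts}\label{sec-sqg}

A front is a solution of the SQG equation
\[
\theta_t+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,
\]
that is constant on either side of a curve $y=\vp(x,t)$. After normalization, the curve moves according to \cite{HS}
\begin{equation}\label{full}
\vp_t-2L\vp_x=\int_\R\bigg\{\frac1{|y|}-\frac1{\sqrt{y^2+[\vp(x+y)-\vp(x)]^2}}\bigg\}\,[\vp_x(x+y)-\vp_x(x)]\diff y,
\end{equation}
and \eqref{ivp} results from keeping only the cubic part of the right-hand side. Smooth and analytic periodic fronts were constructed in \cite{Rod} and \cite{FR}. For parametrized patch boundaries in Sobolev spaces, see \cite{Gan,GNP} and the recent $H^2$-result \cite{CS}.

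Hunter and Shu \cite{HS} studied \eqref{ivp} by writing it in spectral form and proving pointwise inequalities for the kernel. We work in the same setting. Their energies have no weight, and their solutions may lose derivatives as time increases. The proof in \cite{HSZ} avoids this loss by means of Weyl para-products, a Bony decomposition of each term in the flux, and the Helffer--Sj\"ostrand formula. The operator weight was carried over to \eqref{full} in \cite{HSZ2}.

The closest later work is that of Ai and Avadanei, who proved local well-posedness of \eqref{full} on the line for $s>5/2$ in \cite{AA1}, and for $s>2$ by normal forms in \cite{AA2,AA3}. For that equation, $2-\vp_x^2$ is replaced by the positive coefficient $2(1+\vp_x^2)^{-1/2}$, so no slope condition arises. The paper \cite{AA1} already simplifies the earlier analysis considerably, and it uses para-products with powers of the coefficient in place of powers of an operator. It relies on a parameter-dependent para-differential quantization, paralinearization with estimates for the remainders and their differences, and frequency envelopes. None of these is needed below. Our argument is specific to the cubic equation, and we make no claim about \eqref{full}.

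\section{Fourier estimates}\label{sec-fourier}

From now on, we fix $s>5/2$ and an exponent $\sigma$ with
\[
3/2<\sigma<\min\{2,s-1\}.
\]
Then $\dot H^\sigma\subset C^1$ and $\dot H^s\subset C^2$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on the exponents involved.

The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\sum_{j\in\Z_*}|j|^\alpha\log(2|j|)\,|\hat f(j)|\lesssim\|f\|_p\qquad\text{if }p>\alpha+1/2.
\end{equation}
For a symbol $m$ on $\Z_*^3$, we write
\[
[m](f,g,v)=\sum_{j,k,\eta\in\Z_*}m(j,k,\eta)\hat f(j)\hat g(k)\hat v(\eta)e^{i\xi x},\qquad \xi=j+k+\eta .
\]
If $|m(j,k,\eta)|\le W(j,k)|\eta|^q$, then the triangle inequality in $(j,k)$ and Parseval's identity in $\eta$ give
\begin{equation}\label{tri}
\|[m](f,g,v)\|_{L^2}\le\|v\|_q\sum_{j,k\in\Z_*}W(j,k)|\hat f(j)||\hat g(k)|.
\end{equation}

The next lemma is the only commutator estimate that we need.

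\begin{lemma}\label{lem-comm}
If $c\in H^\sigma(\T)$ is real and $w$ is a real trigonometric polynomial of zero mean, then
\[
\big|\big(cLw_x+\tfrac12c_xLw,\,w\big)\big|\lesssim\|c_x\|_{\sigma-1}\|w\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The inner product equals
\[
\frac i2\sum_{\xi,\eta\in\Z_*}(\xi+\eta)\log|\eta|\;\hat c(\xi-\eta)\hat w(\eta)\hat w(-\xi)
=\frac i4\sum_{\xi,\eta\in\Z_*}(\xi+\eta)\log\Big|\frac\eta\xi\Big|\;\hat c(\xi-\eta)\hat w(\eta)\hat w(-\xi),
\]
where we have averaged the sum with its image under $(\xi,\eta)\mapsto(-\eta,-\xi)$. The terms with $\xi=\eta$ vanish. If $d=|\xi-\eta|\ge1$ and $y=\min\{|\xi|,|\eta|\}$, then
\[
\Big|(\xi+\eta)\log\Big|\frac\eta\xi\Big|\Big|\le(2y+d)\log\Big(1+\frac dy\Big)\le2d+d\log(1+d)\lesssim d\log(2d).
\]
Now apply the Cauchy--Schwarz inequality for each fixed value of $\xi-\eta$, and then apply \eqref{cs} to $c_x$ with $\alpha=0$.
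\end{proof}

It remains to compare the two hypotheses in Theorem~\ref{main}. The Weyl para-product is given by
\[
\widehat{T_uv}(\xi)=\sum_{\eta\in\Z_*}\chi\Big(\frac{|\xi-\eta|}{|\xi+\eta|}\Big)\hat u(\xi-\eta)\hat v(\eta),
\]
where $\chi$ is a real cutoff of small support that equals $1$ near $0$, and terms with $\xi+\eta=0$ are omitted.\footnote{In \cite{HSZ}, a factor $1/2\pi$ is printed in front of this sum, and the same factor is used in the convolution formula for $\widehat{uv}$ in the proof of their Lemma~3.1. We normalize $T_u$ so that its constant agrees with that of the ordinary product, as their Bony decomposition requires.}

\begin{lemma}\label{lem-slope}
If $u$ is real and $\hat u\in\ell^1$, then $\|u\|_{L^\infty}^2\le\|T_u^2\|_{L^2\to L^2}$.
\end{lemma}

\begin{proof}
The operator $T_u$ is bounded and has a Hermitian matrix, so $\|T_u^2\|=\|T_u\|^2$. We test it in the usual way on rapidly oscillating functions. If $z_1$, $z_2$ are trigonometric polynomials and $N$ is a large integer, then
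\[
\big(T_u(e^{iNx}z_1),e^{iNx}z_2\big)=(uz_1,z_2),
\]
because the cutoff equals $1$ at each of the finitely many pairs of frequencies that occur. Hence $\|T_u\|$ is at least the norm of multiplication by $u$, which is $\|u\|_{L^\infty}$.
\end{proof}

\section{Decomposition of the equation}\label{sec-dec}

The symbol of $-\frac12L\px^2$ is $h(\xi)=\frac12\xi^2\log|\xi|$, with $h(0)=0$. We expand the flux in \eqref{ivp} in Fourier series, which converge absolutely for $\vp\in\dot H^s$ by \eqref{cs}, and symmetrize in the three frequencies. The equation becomes
\begin{gather}
\vp_t=2L\vp_x+\tfrac13\px[n](\vp,\vp,\vp),\label{spectral}\\
n(j,k,\eta)=h(j+k+\eta)-h(j+k)-h(j+\eta)-h(k+\eta)+h(j)+h(k)+h(\eta).\notag
\end{gather}
Thus $n$ is the second difference $h(y+j+k)-h(y+j)-h(y+k)+h(y)$ at $y=\eta$ minus its value at $y=0$. Since $h'$ is locally absolutely continuous and $h''(y)=\log|y|+3/2$, we obtain
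\begin{equation}\label{nint}
n(j,k,\eta)=jk\,\big(\ell_{jk}(\eta)-\ell_{jk}(0)\big),\qquad
\ell_{jk}(y)=\int_0^1\!\!\int_0^1\log|y+\alpha j+\beta k|\diff\alpha\diff\beta .
\end{equation}
The integral of $\log|\cdot|$ over any interval is at least $-2$, and $|j|\ge1$, so
\begin{equation}\label{lbound}
-2\le\ell_{jk}(y)\le\log(|y|+|j|+|k|).
\end{equation}

Let $\omega(j,k,\eta)=1/N$ if $|\eta|$ is the largest of the three numbers $|j|,|k|,|\eta|$ and exactly $N$ of them have this value. Let $\omega=0$ otherwise. The three cyclic permutations of $\omega$ add up to $1$, and $n$ is symmetric, so $\frac13[n](\vp,\vp,\vp)=[\omega n](\vp,\vp,\vp)$. Therefore \eqref{spectral} is the equation
\begin{equation}\label{quasi}
\vp_t=A(\vp)\vp,\qquad\text{where}\quad A(f)=2L\px+Q(f,f),\quad Q(f,g)v=\px[\omega n](f,g,v).
\end{equation}
The symbol $\omega n$ is real, even, and symmetric in $j,k$. Hence $Q(f,g)v$ is real with zero mean, and
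\begin{equation}\label{Adiff}
A(f)-A(g)=Q(f+g,f-g).
\end{equation}

\begin{lemma}\label{lem-Q}
Suppose that
\begin{equation}\label{pqr}
r\ge0,\qquad q>r+1,\qquad p+q>r+5/2.
\end{equation}
Then $\|Q(f,g)v\|_r\lesssim\|f\|_\sigma\|g\|_p\|v\|_q$. In particular, if $r\ge 0$ and $q>r+1$, then $A(f)\colon\dot H^q\to\dot H^r$ has norm $O(1+\|f\|_\sigma^2)$ and depends continuously on $f\in\dot H^\sigma$.
\end{lemma}

\begin{proof}
Choose $\gamma\ge0$ with $3/2-p<\gamma<q-r-1$. Where $\omega\ne0$, we have $|j|,|k|\le|\eta|$ and $|\xi|\le3|\eta|$, so \eqref{nint} and \eqref{lbound} give
\[
|\xi|^{r+1}|\omega n|\lesssim|j||k||\eta|^{r+1}\log(2|\eta|)\lesssim|j||k|^{1-\gamma}|\eta|^q .
\]
The estimate follows from \eqref{tri} and \eqref{cs}. For the last statement, take $p=\sigma$.
\end{proof}

We now identify the part of $A(f)$ that is unbounded on $\dot H^r$.

\begin{lemma}\label{lem-exp}
Let $r\ge0$, $f\in\dot H^s$, and $a=2-f_x^2$. There is a real function $b\in C^1$ with $\|b_x\|_{L^\infty}\lesssim\|f\|_s^2$ such that, for every trigonometric polynomial $v\in\dot H^r$ and $w=|D|^rv$,
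\begin{equation}\label{expansion}
|D|^rA(f)v=aLw_x+(r+1)a_xLw+bw_x+\Rc,\qquad\|\Rc\|_{L^2}\lesssim\|f\|_s^2\|w\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{nint}, we have $|D|^rQ(f,f)v=[ijk\,m](f,f,w)$, where
\[
m=\omega\,\xi\,|\xi/\eta|^r\big(\ell_{jk}(\eta)-\ell_{jk}(0)\big).
\]
We compare $m$ with the following symbol, which contains no cutoff:
\[
m_0=\big(\eta+(r+1)(j+k)\big)\log|\eta|-\eta\,\ell_{jk}(0).
\]
Since $\sum jk\hat f(j)\hat f(k)e^{i(j+k)x}=-f_x^2=a-2$, we have
\begin{gather*}
[ijk\,m_0](f,f,w)=(a-2)Lw_x+(r+1)a_xLw+bw_x,\\
b=-\sum_{j,k\in\Z_*}jk\,\ell_{jk}(0)\hat f(j)\hat f(k)e^{i(j+k)x},
\end{gather*}
and $b$ is real because $\ell_{-j,-k}(0)=\ell_{jk}(0)$. So the identity in \eqref{expansion} holds with $\Rc=[ijk(m-m_0)](f,f,w)$. We claim that
\begin{equation}\label{claim}
|m-m_0|\lesssim\mu\log\mu,\qquad\text{where }\mu=|j|+|k|\ge2 .
\end{equation}

If $|\eta|\le2\mu$, then $m$ and $m_0$ are each $O(\mu\log\mu)$, by \eqref{lbound} and the bound $|\xi/\eta|\le3$ on the support of $\omega$.

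If $|\eta|>2\mu$, then $\omega=1$, and Taylor's theorem gives
\[
\xi\Big|\frac\xi\eta\Big|^r=\eta\Big(1+\frac{j+k}\eta\Big)^{r+1}=\eta+(r+1)(j+k)+O\Big(\frac{\mu^2}{|\eta|}\Big),\qquad
\ell_{jk}(\eta)=\log|\eta|+O\Big(\frac\mu{|\eta|}\Big).
\]
Multiplying out, we get
\[
|m-m_0|\lesssim\mu+\mu|\ell_{jk}(0)|+\mu^2\frac{\log|\eta|}{|\eta|}\lesssim\mu\log\mu,
\]
since $y^{-1}\log y$ decreases for $y\ge4$. This proves \eqref{claim}.

By \eqref{tri}, \eqref{claim}, and \eqref{lbound}, both $\|\Rc\|_{L^2}/\|w\|_{L^2}$ and $\|b_x\|_{L^\infty}$ are bounded by a constant times
\[
\sum_{j,k\in\Z_*}|jk|\,\mu\log\mu\,|\hat f(j)||\hat f(k)|\lesssim\sum_{j\in\Z_*}|j|^2\log(2|j|)|\hat f(j)|\sum_{k\in\Z_*}|k||\hat f(k)|.
\]
The right-hand side is $O(\|f\|_s^2)$ by \eqref{cs}, because $s>5/2$.
\end{proof}

\section{Energy estimate}\label{sec-energy}

Set $\kappa=(2-C_0)/2$. For $R>0$, let
\[
\Lambda(R)=\sup\{\|A(f)v\|_\sigma:\|f\|_s\le R,\ \|v\|_s\le R\},
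\]
which is finite by Lemma~\ref{lem-Q}. Given $0<T\le1$, we call a path $f\colon[0,T]\to\dot H^s$ \emph{$R$-admissible} if
\begin{equation}\label{adm}
\|f(t)\|_s\le R,\qquad\|f(t)-f(t')\|_\sigma\le\Lambda(R)|t-t'|,\qquad2-f_x(x,t)^2\ge\kappa
\end{equation}
for all $x$, $t$, $t'$. In the rest of the paper, $K$ denotes constants that depend only on $R$, $\kappa$, and the exponents. The viscosity $\nu$ in the next proposition is used only to solve the linear problem.

\begin{proposition}\label{apriori}
Let $f$ be $R$-admissible, $r\ge0$, and $0\le\nu\le1$. Suppose that $v\in C([0,T];\dot H^q)$ and $F\in C([0,T];\dot H^r)$ satisfy
\begin{equation}\label{linear}
v_t=A(f)v+\nu v_{xx}+F,
\end{equation}
where $q>r+1$ if $\nu=0$ and $q\ge r+2$ if $\nu>0$. Then
\begin{equation}\label{est}
\|v(t)\|_r\le(2/\kappa)^{r+1/2}e^{Kt}\Big(\|v(0)\|_r+\int_0^t\|F(\tau)\|_r\diff\tau\Big).
\end{equation}
\end{proposition}

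\begin{proof}
Put
\[
a=2-f_x^2,\qquad\rho=a^{2r+1},\qquad w=|D|^rv,\qquad E=(w,\rho w).
\]
By \eqref{adm}, we have $\kappa^{2r+1}\le\rho\le2^{2r+1}$, and $\rho$ is Lipschitz in $(x,t)$ with constant $K$. By \eqref{linear} and Lemma~\ref{lem-Q}, we have $w\in C^1([0,T];L^2)$. Hence $E$ is Lipschitz, and for almost every $t$
\begin{equation}\label{dE}
\frac{\diff E}{\diff t}=(w,\rho_tw)+2\big(|D|^rA(f)v,\rho w\big)+2\nu(w_{xx},\rho w)+2\big(|D|^rF,\rho w\big).
\end{equation}

We claim that
\begin{equation}\label{key}
\big|\big(|D|^rA(f)v,\rho w\big)\big|\le K\|w\|_{L^2}^2 .
\end{equation}
Both sides are continuous in $v\in\dot H^q$, so we may assume that $v$ is a trigonometric polynomial and use \eqref{expansion}. Let $c=a^{2r+2}$. The exponent of the weight is chosen so that $\rho a=c$ and $(r+1)\rho a_x=\frac12c_x$. After an integration by parts in the term containing $b$, we find that
\[
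\big(|D|^rA(f)v,\rho w\big)=\big(cLw_x+\tfrac12c_xLw,\,w\big)-\tfrac12\big((\rho b)_xw,w\big)+(\Rc,\rho w).
\]
The series defining $b$ also gives $\|b\|_{L^\infty}\lesssim\|f\|_s^2$, so the last two terms are bounded by $K\|w\|_{L^2}^2$, by Lemma~\ref{lem-exp}. Lemma~\ref{lem-comm} gives the same bound for the first term once we know that $\|c_x\|_{\sigma-1}\le K$. Now
\[
c_x=-4(r+1)\,\rho f_x\cdot f_{xx},\qquad\|\rho f_x\|_{C^1}\le K,\qquad\|f_{xx}\|_{\sigma-1}\le R .
\]
Multiplication by $\rho f_x$ has norm at most $K$ on $L^2$ and on $H^1$, and therefore on $H^{\sigma-1}$ by interpolation. This proves \eqref{key}.

For the viscous term, we integrate by parts and complete the square:
\[
(w_{xx},\rho w)=-(w_x,\rho w_x)-(w_x,\rho_xw)\le\tfrac14(w,\rho^{-1}\rho_x^2w)\le K\|w\|_{L^2}^2 .
\]
It follows from \eqref{dE} that $E'\le2KE+2\cdot2^{r+1/2}\|F\|_rE^{1/2}$. Gr\"onwall's inequality and the bounds on $\rho$ now give \eqref{est}.
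\end{proof}

\section{Well-posedness}\label{sec-wp}

Following the scheme of \cite{Kato}, we solve the linear problem and then find a fixed point in a weaker norm.

\begin{lemma}\label{lem-lin}
Let $f$ be $R$-admissible and $q\ge s$. For each $v_0\in\dot H^q$, the problem $v_t=A(f)v$, $v(0)=v_0$, has a unique solution $v=S_fv_0\in C([0,T];\dot H^q)$, and
\begin{equation}\label{Sbound}
\|v(t)\|_q\le(2/\kappa)^{q+1/2}e^{Kt}\|v_0\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{est} with $r=0$. For existence, suppose first that $v_0$ is a trigonometric polynomial. For $0<\nu\le1$, consider
\[
v^\nu(t)=e^{\nu t\px^2}v_0+\int_0^te^{\nu(t-\tau)\px^2}A(f(\tau))v^\nu(\tau)\diff\tau .
\]
For any $r\ge0$, the operator $A(f(\tau))$ maps $\dot H^{r+3/2}$ to $\dot H^r$, continuously in $\tau$, and $e^{\nu t\px^2}$ maps $\dot H^r$ back to $\dot H^{r+3/2}$ with the integrable norm $O((\nu t)^{-3/4})$. The contraction principle therefore solves this linear equation uniquely in $\dot H^{r+3/2}$ on successive time intervals of a fixed length. We obtain a solution $v^\nu$ of \eqref{linear}, with $F=0$, that belongs to $C([0,T];\dot H^r)$ for every $r$.

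By \eqref{est}, the functions $v^\nu$ are bounded in each of these spaces, uniformly in $\nu$. The difference $v^\nu-v^{\nu'}$ solves \eqref{linear} with zero viscosity, zero initial data, and $F=\nu v^\nu_{xx}-\nu'v^{\nu'}_{xx}$. By \eqref{est} again, $v^\nu$ converges in every $C([0,T];\dot H^r)$ as $\nu\to0$. The limit is a solution and satisfies \eqref{Sbound}. By linearity, \eqref{Sbound}, and Lemma~\ref{lem-Q}, the result extends by density to all $v_0\in\dot H^q$.
\end{proof}

Next, we compare solutions with different coefficients. Let $(p,q,r)$ satisfy \eqref{pqr}, let $f$ be $R$-admissible, and let $g\in C([0,T];\dot H^\sigma)$ satisfy $\|g(t)\|_\sigma\le R$ and $f-g\in C([0,T];\dot H^p)$. If $u,v\in C([0,T];\dot H^q)$ solve $u_t=A(f)u$ and $v_t=A(g)v$, then, by \eqref{Adiff},
\[
(u-v)_t=A(f)(u-v)+Q(f+g,f-g)v .
\]
Proposition~\ref{apriori} and Lemma~\ref{lem-Q} give
\begin{equation}\label{compare}
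\|u(t)-v(t)\|_r\le K\Big(\|u(0)-v(0)\|_r+\int_0^t\|f(\tau)-g(\tau)\|_p\|v(\tau)\|_q\diff\tau\Big).
\end{equation}
The theorem follows from three choices of the exponents in this inequality.

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion about $T_{\vp_{0x}}^2$ is Lemma~\ref{lem-slope} with $u=\vp_{0x}$.

\smallskip
\noindent{\bf 1. Existence.} Let $\vp_0\in\D$ and $R=2(2/\kappa)^{s+1/2}R_0$. Let $X$ be the set of $R$-admissible paths with $f(0)=\vp_0$. It contains the constant path. It is closed in $C([0,T];\dot H^\sigma)$, because $\dot H^\sigma\subset C^1$ and closed balls of $\dot H^s$ are closed in $\dot H^\sigma$ by Fatou's lemma.

Let $f\in X$ and $u=S_f\vp_0$. If $e^{KT}\le2$, then \eqref{Sbound} gives $\|u(t)\|_s\le R$, and hence $\|u_t\|_\sigma\le\Lambda(R)$. It follows that $|\partial_t(u_x^2)|\le K$, so
\[
2-u_x^2\ge2\kappa-KT\ge\kappa
\]
for small $T$. Thus $f\mapsto S_f\vp_0$ maps $X$ into itself. By \eqref{compare} with $(p,q,r)=(\sigma,s,\sigma)$,
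\[
\sup_t\|S_f\vp_0-S_g\vp_0\|_\sigma\le KT\sup_t\|f-g\|_\sigma\qquad\text{for }f,g\in X.
\]
So the map is a contraction for some $T$ depending only on $s$, $R_0$, $C_0$. Its fixed point $\vp=S_\vp\vp_0$ belongs to $C([0,T];\dot H^s)$ by Lemma~\ref{lem-lin}, and it solves \eqref{quasi}.

\smallskip
\noindent{\bf 2. Lipschitz dependence and uniqueness.} Let $\vp$ be the solution just constructed, and let $\psi\in C([0,T];\dot H^s)$ be any solution. In this step, take $R$ to be any positive bound for the norms of $\vp$ and $\psi$ in that space. The path $\vp$ is $R$-admissible, since it solves \eqref{quasi} and $2-\vp_x^2\ge\kappa$. For $0\le r<s-1$, the exponents $(p,q,r)=(r,s,r)$ satisfy \eqref{pqr}. Taking $f=u=\vp$ and $g=v=\psi$ in \eqref{compare}, we get
\[
\|\vp(t)-\psi(t)\|_r\le K\|\vp(0)-\psi(0)\|_r+K\int_0^t\|\vp(\tau)-\psi(\tau)\|_r\diff\tau .
\]
Gr\"onwall's inequality yields \eqref{lip}, and uniqueness is a special case.

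\smallskip
\noindent{\bf 3. Continuity in $\dot H^s$.} Let $\vp$, $\psi$ be the solutions with data $\vp_0,\psi_0\in\D$. Both are $R$-admissible, with $R$ as in Step~1. For any $z\in\dot H^{s+2}$, we write
\[
\vp-\psi=S_\vp(\vp_0-z)+(S_\vp z-S_\psi z)+S_\psi(z-\psi_0).
\]
We estimate the first and third terms by \eqref{Sbound}. For the second, we use \eqref{compare} with $(p,q,r)=(\sigma,s+2,s)$, followed by \eqref{Sbound} with $q=s+2$ and \eqref{lip} with $r=\sigma$. The result is
\[
\sup_t\|\vp(t)-\psi(t)\|_s\le K\big(\|\vp_0-z\|_s+\|z\|_{s+2}\|\vp_0-\psi_0\|_\sigma+\|z-\psi_0\|_s\big).
\]
As $\psi_0\to\vp_0$ in $\dot H^s$, the right-hand side tends to $2K\|\vp_0-z\|_s$. This can be made arbitrarily small by the choice of $z$, which proves (iii).
\end{proof}

\end{document}
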